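\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}

\title{Uniformly Lipschitz Maps of Injective Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
By the theorem of Sine, Soardi and Baillon, every $1$-Lipschitz self-map of a bounded injective metric space has a fixed point. We answer the question whether this extends to maps whose iterates are $L$-Lipschitz for some $L$ close to $1$. It fails for every $L>1$, even on a separable space. The only obstruction is the simplex $\Delta\subset l_\infty$ of nonincreasing sequences in $[0,1]$. If a bounded injective space $M$ contains no rescaled isometric copy of $\Delta$, then all finite powers of $M$ have the fixed point property for every $L<2$. If it contains one, then $M^{10}$ fails this property for every $L>1$.
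\end{abstract}

\maketitle

\section{Introduction}

A non-empty metric space $M$ is called \textit{injective} if every $1$-Lipschitz map from a subset of a metric space into $M$ has a $1$-Lipschitz extension to the whole space. By \cite{AroP}, this is equivalent to \textit{hyperconvexity}: closed balls $B(x_i,r_i)$ in $M$ have a common point as soon as $d(x_i,x_j)\le r_i+r_j$ for all $i,j$. Injective spaces are complete, and they are $1$-Lipschitz retracts of every metric space containing them. The class is closed under $1$-Lipschitz retracts and under finite products, which will always carry the maximum metric.

Every $1$-Lipschitz self-map of a bounded injective space has a fixed point, cf. \cite{Sin,Soa,Bai}. This work is concerned with the stability of that theorem. Following Goebel and Kirk \cite{GoeK}, we call a map $T\colon M\to M$ \textit{uniformly $L$-Lipschitz} if all its iterates are $L$-Lipschitz. We say that $M$ has the \textit{$L$-fixed point property} if every such map has a fixed point. Bounded closed convex sets have this property for some $L>1$ in uniformly convex Banach spaces \cite{GoeK} and, more generally, in Banach spaces with uniform normal structure \cite{CasM}. Injective spaces have uniform normal structure with the best possible constant, since a set of diameter $2r$ lies in a ball of radius $r$. This leads to the problem, which goes back to Baillon \cite{Bai}, whether bounded injective spaces have the $L$-fixed point property for $L<2$, or at least for some $L>1$.

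Lim and Xu \cite{LimX} gave a positive answer for $L<\sqrt2$ under an additional hypothesis on asymptotic centers, which they call property (P). Wi\'snicki and Wo\'sko \cite{WisW} obtained fixed points in the same range, without that hypothesis, for groups of uniformly $L$-Lipschitz maps with bounded orbits. For a single map on an arbitrary bounded injective space, we are not aware of an earlier answer for any $L\in(1,2)$.

We shall show that the answer is negative and identify the cause. Consider the infinite-dimensional simplex
\[
\Delta:=\{x\in l_\infty : 1\ge x_1\ge x_2\ge\dots\ge0\}.
\]
It is separable, because it consists of convergent sequences. It is injective, because truncating each coordinate to $[0,1]$ and then replacing $x_n$ by $\min_{j\le n}x_j$ defines a $1$-Lipschitz retraction of $l_\infty$ onto $\Delta$. By a \textit{copy of $\Delta$} in $M$ we mean a subset isometric to $\delta\Delta$ for some $\delta>0$.

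\begin{Thm}\label{Thm:negative}
For every $L>1$, there is a uniformly $L$-Lipschitz self-map of $\Delta^{10}$ without fixed points.
\end{Thm}

In particular, property (P) cannot be removed from the theorem of Lim and Xu, even for separable spaces and even if $\sqrt2$ is replaced by any other constant greater than $1$. The next theorem shows that every counterexample with $L<2$ involves $\Delta$. The space does not have to be bounded here.

\begin{Thm}\label{Thm:positive}
Let $M$ be an injective metric space containing no copy of $\Delta$, let $m\in\N$ and $L<2$. Then, every uniformly $L$-Lipschitz self-map of $M^m$ with a bounded orbit has a fixed point.
\end{Thm}

If $M$ contains a copy of $\Delta$, then $M^{10}$ has a $1$-Lipschitz retraction onto a rescaled copy of $\Delta^{10}$. We can compose this retraction with the maps of Theorem~\ref{Thm:negative}. The two theorems therefore yield:

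\begin{Cor}\label{Cor:dichotomy}
For a bounded injective metric space $M$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $M$ contains no copy of $\Delta$.
\item $M^m$ has the $L$-fixed point property for all $m\in\N$ and all $L<2$.
\item $M^{10}$ has the $L$-fixed point property for some $L>1$.
\end{enumerate}
\end{Cor}

We do not know how far the exponent $10$ can be lowered, nor whether the constant $2$ in Theorem~\ref{Thm:positive} is optimal. Two examples illustrate the mechanism behind Theorem~\ref{Thm:negative}. The first is due to Prus, cf. \cite{EspK}.

\begin{Expl}\label{Expl:prus}
The map $x\mapsto(1+\limsup_n x_n,x_1,x_2,\dots)$ is an isometric embedding of $l_\infty$ into itself. Its orbits are bounded and it has no fixed point. Hence, for unbounded spaces, the assumption on $\Delta$ in Theorem~\ref{Thm:positive} cannot be dropped even if $L=1$.
\end{Expl}

This map leaves no bounded injective set invariant. To obtain a bounded example, we let the limit take values in an infinite-dimensional space:

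\begin{Expl}\label{Expl:ball}
Let $B$ be the closed unit ball of $l_\infty$. For $y\in B$, set $\ell(y):=\limsup_n|y_n|$ and
\[
\Phi(y):=\bigl(1,(|y_1|-\ell(y))^+,(|y_2|-\ell(y))^+,\dots\bigr).
\]
The map $\Phi\colon B\to B$ is $2$-Lipschitz. A fixed point would be a null sequence all of whose terms equal $1$, so there is none. Thus, for $\eps\in(0,1)$, the $(1+\eps)$-Lipschitz map $\varphi:=(1-\eps)\,\mathrm{id}+\eps\Phi$ has no fixed point either. The space $B^\N$ with the supremum metric is isometric to $B$. Let $\Lambda\colon B^\N\to B$ be the coordinatewise limit superior and set
\[
T(x):=(\varphi(\Lambda x),x_1,x_2,\dots).
\]
Since $\Lambda$ is $1$-Lipschitz and $\Lambda\circ T=\Lambda$, the map $T$ is uniformly $(1+\eps)$-Lipschitz. A fixed point of $T$ would be a constant sequence whose value is fixed by $\varphi$.
\end{Expl}

This example uses infinitely many real sequences, none of them required to converge. For Corollary~\ref{Cor:dichotomy}, we have to manage with finitely many monotone sequences. Each of them will be used repeatedly, in well separated regions of $\Delta$, by means of a covering constructed in Section~\ref{sec:covering}. Theorem~\ref{Thm:positive} is proved in two steps. We first translate the absence of $\Delta$ into an inequality between iterated limits of distances. From this inequality we then derive a version of hyperconvexity in which the centers of the balls are sequences.

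Finally, $\Delta$ contains cubes of every finite dimension, and so we obtain:

\begin{Cor}\label{Cor:finite}
Let $M$ be an injective metric space of finite covering dimension and let $L<2$. Then, every uniformly $L$-Lipschitz self-map of $M$ with a bounded orbit has a fixed point.
\end{Cor}

\section{Lipschitz Maps with Values in Prescribed Balls}

Both theorems use the following standard consequence of McShane's extension formula. We include the short proof.

\begin{Lem}\label{Lem:balls}
Let $M$ be injective, let $Z$ be a metric space and let $\lambda\ge0$. Assume that a non-empty family of triples $(z_i,p_i,r_i)\in Z\times M\times[0,\infty)$ satisfies
\begin{equation}\label{eq:compatible}
d(p_i,p_j)\le r_i+r_j+\lambda\,d(z_i,z_j)
\end{equation}
for all $i,j$. Then, there is a $\lambda$-Lipschitz map $G\colon Z\to M$ with $d(G(z_i),p_i)\le r_i$ for all $i$.
\end{Lem}

\begin{proof}
Embed $M$ isometrically into some $l_\infty(\Gamma)$. For $\gamma\in\Gamma$, set
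\[
F(z)(\gamma):=\inf_i\bigl(p_i(\gamma)+r_i+\lambda\,d(z,z_i)\bigr).
\]
By \eqref{eq:compatible}, we have $|F(z)(\gamma)-p_j(\gamma)|\le r_j+\lambda\,d(z,z_j)$ for every $j$. Hence $F$ is a $\lambda$-Lipschitz map into $l_\infty(\Gamma)$ with $\|F(z_j)-p_j\|_\infty\le r_j$. It remains to compose $F$ with a $1$-Lipschitz retraction onto $M$.
\end{proof}

\section{A Covering of the Simplex $\Delta$}\label{sec:covering}

We shall assign a target $p(b)$ to every $b\in\Delta$, in such a way that $b$ can be moved closer to the targets of all nearby points at once. Near a ray which leaves every compact set, the targets lie further along the ray. At a larger distance they lie behind, and far from the ray the target is its initial point. The use of a ray goes back to Klee \cite{Kle} and, for Lipschitz maps, to Lin and Sternfeld \cite{LinS}. A similar reversal of direction around a path appears in \cite{HirPV}.

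\begin{Lem}\label{Lem:targets}
Let $\eta:=10^{-4}$. There are a partition of $\Delta$ whose members are colored with three colors, and a map $p\colon\Delta\to\Delta$ which is constant on each member, such that the following hold:
\begin{enumerate}[$(i)$]
\item Distinct members of the same color are at distance at least $\eta$.
\item If $d(b,b')\le\eta$, then $d(p(b),p(b'))\le d(b,p(b))+d(b',p(b'))-\eta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Define the $1$-Lipschitz curve $\gamma\colon[0,\infty)\to\Delta$ by
\[
\gamma(t)_n:=\min\{1,(t-n+1)^+\},
\]
and let $\rho(b)$ be the distance from $b$ to its image. If $\rho(b)<1/4$, we can choose $n=n(b)\in\N$ such that
\begin{equation}\label{eq:front}
b_j>3/4\ \text{ for } j<n\quad\text{and}\quad b_j<1/4\ \text{ for } j>n.
\end{equation}
For such $b$, let
\[
\tau(b):=\sum_{j\ge1}\min\{1,(2b_j-1/2)^+\},
\]
so that $n-1\le\tau(b)\le n$. If $b'$ is another such point and $d(b,b')<1/2$, then $|n(b)-n(b')|\le1$. At most two terms of the two sums differ, whence $|\tau(b)-\tau(b')|\le4\,d(b,b')$.

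Let $\chi\colon[0,\infty)\to[-2,2]$ be equal to $2$ on $[0,1/16]$, equal to $-2$ on $[1/8,\infty)$ and affine in between. Set $\theta(b):=(\tau(b)+\chi(\rho(b)))^+$. For $b,b'$ as above,
\begin{equation}\label{eq:theta}
|\theta(b)-\theta(b')|\le68\,d(b,b').
\end{equation}
The partition consists of the non-empty sets among $U_*:=\{b:\rho(b)\ge1/5\}$ and
\[
U_k:=\{b:\rho(b)<1/5,\ k\le100\,\theta(b)<k+1\},\qquad k=0,1,2,\dots
\]
We color $U_k$ by the parity of $k$ and give $U_*$ the third color. We set $p:=0$ on $U_*$ and $p:=\gamma(k/100)$ on $U_k$. Since $68\eta<1/100$, it follows from \eqref{eq:theta} that $b\in U_k$, $b'\in U_l$ and $d(b,b')\le\eta$ imply $|k-l|\le1$. This proves $(i)$.

Next, we have
\begin{equation}\label{eq:far}
d(b,p(b))\ge1/16\quad\text{for all } b\in\Delta.
\end{equation}
This is clear if $\rho(b)\ge1/16$, because $p(b)$ lies on $\gamma$. Otherwise $\theta(b)\ge n+1$, and thus $p(b)_{n+1}=1$ while $b_{n+1}<1/4$.

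Now let $d(b,b')\le\eta$. If both or neither of the two points lie in $U_*$, then $d(p(b),p(b'))\le1/100$, and $(ii)$ follows from \eqref{eq:far}. Assume that $b\in U_k$ and $b'\in U_*$. Then $\rho(b)\ge1/8$, so that $\theta(b)=(\tau(b)-2)^+$. If $\theta(b)=0$, then $p(b)=p(b')=0$ and \eqref{eq:far} applies again. If $\theta(b)>0$, then $n\ge3$ and $\theta(b)\le n-2$, hence $p(b)_{n-1}=0$. By \eqref{eq:front}, we get $d(b,p(b))>3/4$ and $d(b',0)>3/4-\eta$. As $\Delta$ has diameter $1$, this proves $(ii)$.
\end{proof}

Although there are infinitely many targets, nine functions suffice to measure the progress towards them.

\begin{Lem}\label{Lem:heights}
Let $c:=\eta/8$. There are non-empty sets $V_1,\dots,V_9$ covering $\Delta$ and $1$-Lipschitz functions $h_1,\dots,h_9\colon\Delta\to[0,6c]$ such that for every $v\in V_i$, the function $h_i+d(\cdot,p(v))$ is constant on $B(v,c)$.
\end{Lem}

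\begin{proof}
The function $w(t):=d(t,12c\Z)$ on $\R$ is $1$-Lipschitz, takes values in $[0,6c]$ and has slope $-1$ on each component of $[-6c,0]+12c\Z$. We identify the nine indices $i$ with the pairs consisting of a color and a number $j\in\{0,1,2\}$. For every member $U$ of the given color, with target $p_U$, we set
\[
h_i(b):=w\bigl(d(b,p_U)-4jc\bigr)\quad\text{if } d(b,U)\le c.
\]
These neighborhoods are at mutual distance at least $\eta-2c=6c$. Hence $h_i$ is $1$-Lipschitz on their union, and it extends to a $1$-Lipschitz function $\Delta\to[0,6c]$. Let $V_i$ consist of the points $v$ of the given color for which
\[
d(v,p(v))-4jc\in[-5c,-c]+12c\Z.
\]
Then $h_i+d(\cdot,p(v))$ is constant on $B(v,c)$. Every $v$ satisfies this condition for some $j$, so the sets $V_i$ cover $\Delta$. If some $V_i$ is empty, we replace the pair $(V_i,h_i)$ by a repetition of another one.
\end{proof}

\section{Fixed Point Free Maps of $\Delta^{10}$}

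We write the points of $\Delta^{10}$ as $z=(b,x)$, where $b\in\Delta$ and $x=(x^1,\dots,x^9)\in\Delta^9$. The limit of the sequence $x^i$ is denoted by $x^i_\infty$ and is a $1$-Lipschitz function of $z$.

The strategy is to retract $\Delta^{10}$ onto a set $Y$ on which $x^i_\infty=h_i(b)$, and then to apply a shift as in Example~\ref{Expl:prus}. We first confine the coordinates of $x$ between Lipschitz functions of $b$, using a retraction of the kind considered in \cite[Section~4]{Pav}. After this step, $x^i_\infty$ may still exceed $h_i(b)$. Translating $x^i$ downwards would cost too much in the Lipschitz constant. We therefore raise $h_i(b)$ instead, by moving $b$ towards the nearby targets.

\begin{proof}[Proof of Theorem~\ref{Thm:negative}]
Choose $\eps\in(0,1]$ with $(1+\eps)^4\le L$. Let $\sigma:=\eps c/8$ and
\[
\psi_i(b):=\bigl(\sigma-\eps\,d(b,V_i)\bigr)^+.
\]
The functions $h_i+\psi_i$ are $(1+\eps)$-Lipschitz and take values in $[0,1]$. Define $P\colon\Delta^{10}\to\Delta^{10}$ by keeping $b$ and replacing each $x^i_n$ by
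\[
\min\bigl\{h_i(b)+\psi_i(b),\max\{x^i_n,h_i(b)\}\bigr\}.
\]
This is a $(1+\eps)$-Lipschitz retraction onto
\[
Z:=\{(b,x):h_i(b)\le x^i_n\le h_i(b)+\psi_i(b)\text{ for all } i,n\}.
\]
For $z=(b,x)\in Z$, set $e_i(z):=x^i_\infty-h_i(b)\in[0,\sigma]$ and $e(z):=\max_ie_i(z)$. Let $Y:=\{z\in Z:e(z)=0\}$.

We apply Lemma~\ref{Lem:balls}, with $M=\Delta$ and $\lambda=1+\eps$, to the following triples, where $z=(b,x)$ ranges over $Z$:
\begin{enumerate}[$(a)$]
\item $(z,b,e(z))$;
\item $\bigl(z,p(v),d(b,p(v))-e_i(z)\bigr)$ for all $i$ and all $v\in V_i$ with $d(b,v)\le c/4$.
\end{enumerate}
The radii in $(b)$ are nonnegative by \eqref{eq:far}. To verify \eqref{eq:compatible}, consider two triples $(z,q,r)$ and $(z',q',r')$ with $z'=(b',x')$, and set $t:=d(z,z')$. In all cases $d(b,q)\le r+\sigma$ and $d(b',q')\le r'+\sigma$, hence
\[
d(q,q')\le r+r'+2\sigma+t.
\]
This is sufficient if $t\ge c/4$, since then $2\sigma\le\eps t$. Assume therefore that $t<c/4$.

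If both triples are of type $(a)$, then $d(q,q')\le t$. Suppose that the first is of type $(b)$, given by $i$ and $v$, and that the second is of type $(a)$. Since $b,b'\in B(v,c)$, Lemma~\ref{Lem:heights} gives
\begin{align*}
d(q,b')&=d(q,b)+h_i(b)-h_i(b')\\
&=r+x^i_\infty-h_i(b')\le r+t+e_i(z')\le r+r'+t.
\end{align*}
Suppose finally that both are of type $(b)$, with points $v$ and $v'$. Then $d(v,v')\le c\le\eta$, and Lemma~\ref{Lem:targets} gives
\[
d(q,q')\le d(v,q)+d(v',q')-\eta\le r+r'+2\sigma+c/2-\eta\le r+r'.
\]
Thus \eqref{eq:compatible} holds, and we obtain a $(1+\eps)$-Lipschitz map $G\colon Z\to\Delta$.

By $(a)$, we have $d(G(z),b)\le\sigma$ on $Z$ and $G(z)=b$ on $Y$. We claim that
\begin{equation}\label{eq:raise}
\psi_i(G(z))>0\quad\text{implies}\quad h_i(G(z))\ge x^i_\infty.
\end{equation}
Indeed, in this case there is $v\in V_i$ with $d(G(z),v)<c/8$, and so $d(b,v)\le c/4$. By Lemma~\ref{Lem:heights} and $(b)$,
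\[
h_i(G(z))=h_i(b)+d(b,p(v))-d(G(z),p(v))\ge h_i(b)+e_i(z)=x^i_\infty.
\]

Now set $Q(z):=P(G(z),x)$ for $z=(b,x)\in Z$. The $i$-th sequence of $Q(z)$ converges to $h_i(G(z))$. This is immediate if $\psi_i(G(z))=0$ and follows from \eqref{eq:raise} otherwise. Hence $Q$ maps $Z$ into $Y$, and it is the identity on $Y$. Consequently, $R:=Q\circ P$ is a $(1+\eps)^3$-Lipschitz retraction of $\Delta^{10}$ onto $Y$.

Finally, define $S\colon Y\to Y$ by keeping $b$ and replacing each $x^i$ by
\[
\bigl(h_i(b)+\psi_i(b),x^i_1,x^i_2,\dots\bigr).
\]
This sequence is nonincreasing and has the same limit as $x^i$, so $S$ is well defined. The iterate $S^n$ inserts the same value $n$ times, and is therefore $(1+\eps)$-Lipschitz. At a fixed point of $S$, every $x^i$ would be constant with value $h_i(b)+\psi_i(b)$ and limit $h_i(b)$. This is impossible for an index $i$ with $b\in V_i$.

The map $T:=S\circ R$ takes its values in $Y$, where it agrees with $S$, so it has no fixed point. Its iterates $T^n=S^n\circ R$ are $(1+\eps)^4$-Lipschitz, and the theorem is proved.
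\end{proof}

\section{Injective Spaces without Copies of $\Delta$}

For a point $z$ and bounded sequences $a=(a_k)$ and $b=(b_k)$ in a metric space, we set
\begin{gather*}
r(z,a):=\limsup_{l\to\infty}d(z,a_l),\qquad [b,a]:=\limsup_{k\to\infty}r(b_k,a),\\
D(a,b):=\lim_{N\to\infty}\,\sup_{k,l\ge N}d(a_k,b_l).
\end{gather*}
We have $[b,a]\le D(a,b)=D(b,a)$. None of these quantities increases when $a$ or $b$ is replaced by a subsequence. We shall consider spaces in which
\begin{equation}\label{eq:star}
D(a,b)\le\max\Bigl\{[b,a],\ \frac{[a,a]+[b,b]}2\Bigr\}
\end{equation}
holds for all bounded sequences $a,b$. This is a condition on the exchange of limits, in the spirit of the stability of Krivine and Maurey \cite{KriM}. If it holds in $M$, then it holds in $M^m$. Indeed, the left-hand side is the maximum of its values in the $m$ factors, while the right-hand side dominates each of its values in the factors.

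\begin{Prop}\label{Prop:copy}
If an injective metric space $M$ contains no copy of $\Delta$, then \eqref{eq:star} holds for all bounded sequences in $M$.
\end{Prop}

\begin{proof}
Assume that \eqref{eq:star} fails for $a$ and $b$. After passing to subsequences, the limit $w:=\lim_kd(a_k,b_k)$ exists and exceeds the right-hand side of \eqref{eq:star}. By a diagonal argument, we can also assume that the limits $u_k:=\lim_ld(a_k,b_l)$ and $u:=\lim_ku_k$ exist. If $u>w$, we replace $b$ by a subsequence $(b_{l_k})$ with $d(a_k,b_{l_k})\to u$. This leaves the numbers $u_k$ unchanged and replaces $w$ by $u$. We can therefore assume that $u\le w$.

Choose $s,s',\delta>0$ such that
\[
s+s'=w,\qquad[a,a]<2s,\qquad[b,b]<2s'-6\delta,\qquad[b,a]<w-3\delta,
\]
and let $\eta_k:=4^{-k}\delta$. Selecting recursively a subsequence of the pairs $(a_k,b_k)$, we arrange that $|d(a_k,b_k)-w|\le\eta_k$ and that, for $k<l$,
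\begin{equation}\label{eq:thin}
\begin{aligned}
d(a_k,a_l)&\le2s,&\qquad d(b_k,b_l)&\le2s'-6\delta,\\
d(b_k,a_l)&\le w-3\delta,&\qquad d(a_k,b_l)&\le w+\eta_k.
\end{aligned}
\end{equation}
For $t\in\delta\Delta$, consider the radii
\[
\alpha_k(t):=s+4\eta_k+t_k\quad\text{and}\quad\beta_k(t):=d(a_k,b_k)-\alpha_k(t).
\]
We have $\alpha_k(t)\ge s$ and $\beta_k(t)\ge s'-3\delta>0$. For $k<l$, the inequality $t_k\ge t_l$ gives
\[
\alpha_k(t)+\beta_l(t)\ge w+4\eta_k-5\eta_l\ge w+\eta_k.
\]
By \eqref{eq:thin}, for any two of the balls $B(a_k,\alpha_k(t))$ and $B(b_k,\beta_k(t))$, $k\in\N$, the sum of the radii is thus at least the distance between the centers. Since the radii are $1$-Lipschitz in $t$, the triples $(t,a_k,\alpha_k(t))$ and $(t,b_k,\beta_k(t))$ satisfy \eqref{eq:compatible} with $\lambda=1$.

Lemma~\ref{Lem:balls} provides a $1$-Lipschitz map $J\colon\delta\Delta\to M$ such that $J(t)$ lies in all these balls. As $\alpha_k(t)+\beta_k(t)=d(a_k,b_k)$, we must have $d(J(t),a_k)=\alpha_k(t)$. It follows that $d(J(t),J(t'))\ge|t_k-t'_k|$ for every $k$. Hence $J$ is an isometric embedding, contrary to the assumption on $M$.
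\end{proof}

\section{Hyperconvexity for Families of Sequences}

To apply hyperconvexity to infinitely many sequences, we need to choose a tail of each of them so that all the chosen tails are compatible. Inequality \eqref{eq:star} makes this possible.

\begin{Prop}\label{Prop:helly}
Let $M$ be an injective metric space in which \eqref{eq:star} holds. Let $(y^i)_{i\in I}$ be a non-empty family of bounded sequences in $M$, and let $f\colon I\to[0,\infty)$ take finitely many values. Assume that
\begin{equation}\label{eq:pairwise}
D(y^i,y^j)\le f(i)+f(j)
\end{equation}
for all $i,j\in I$, including $i=j$. Then, for every $\eps>0$, there is $z\in M$ with $r(z,y^i)\le f(i)+\eps$ for all $i\in I$.
\end{Prop}

\begin{proof}
By \eqref{eq:pairwise}, we can discard finitely many terms of each sequence so that all remaining terms lie in one bounded set. For $y\in M$, let
\[
E(y):=\sup_{j\in I}\bigl(r(y,y^j)-f(j)\bigr),
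\]
and consider the real number
\[
e:=\sup_{i\in I}\Bigl(\limsup_{k\to\infty}E(y^i_k)-f(i)\Bigr).
\]

We first show that $e\le0$. Assume that $e>0$ and let $\theta:=e/5$. There are $i\in I$, a subsequence $a$ of $y^i$ and indices $j_1,j_2,\ldots\in I$ such that
\[
r(a_n,y^{j_n})>f(i)+f(j_n)+e-\theta
\]
for every $n$. We write $s:=f(i)$, and we can assume that $f(j_n)=s'$ does not depend on $n$. We choose recursively a term $b_n$ of $y^{j_n}$ such that:
\begin{enumerate}[$(a)$]
\item $d(a_n,b_n)>s+s'+e-\theta$;
\item $r(b_n,y^i)\le s+s'+\theta$;
\item $E(b_n)\le s'+e+\theta$;
\item $d(b_m,b_n)\le2s'+e+2\theta$ for all $m<n$.
\end{enumerate}
Infinitely many terms satisfy $(a)$. All but finitely many satisfy $(b)$ by \eqref{eq:pairwise}, and $(c)$ by the definition of $e$. The same is true for $(d)$, because $(c)$ gives $r(b_m,y^{j_n})\le2s'+e+\theta$ for $m<n$. So the choice is possible. We now have
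\[
[a,a]\le2s,\qquad[b,b]\le2s'+e+2\theta,\qquad[b,a]\le s+s'+\theta.
\]
By $(a)$ and \eqref{eq:star}, it follows that $e-\theta\le e/2+\theta$, which is false.

Since $e\le0$, we can discard further initial terms so that
\begin{equation}\label{eq:tails}
r(y^i_k,y^j)\le f(i)+f(j)+\eps\quad\text{and}\quad d(y^i_k,y^i_l)\le2f(i)+2\eps
\end{equation}
for all $i,j,k,l$. Well-order $I$. By transfinite recursion, we choose a tail $A_i$ of each $y^i$ such that
\begin{equation}\label{eq:final}
d(y,y')\le f(i)+f(j)+2\eps\quad\text{for all } j\le i,\ y\in A_i,\ y'\in A_j.
\end{equation}
Suppose that the tails $A_j$ with $j<i$ have been chosen and that no tail of $y^i$ is suitable. By \eqref{eq:tails}, the condition for $j=i$ is satisfied. Hence there are a subsequence $a$ of $y^i$ and points $b_n\in A_{j_n}$ with $j_n<i$ such that
\[
d(a_n,b_n)>s+s'+2\eps,
\]
where again $s:=f(i)$ and $f(j_n)=s'$ for all $n$. We have $[a,a]\le2s$ by \eqref{eq:pairwise}, $[b,a]\le s+s'+\eps$ by \eqref{eq:tails}, and $[b,b]\le2s'+2\eps$ by the choice of the earlier tails. Thus \eqref{eq:star} gives $D(a,b)\le s+s'+\eps$, a contradiction. This completes the recursion.

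By \eqref{eq:final} and hyperconvexity, the balls $B(y,f(i)+\eps)$ with $i\in I$ and $y\in A_i$ have a common point $z$, which is as required.
\end{proof}

\section{Fixed Points for Lipschitz Constants below Two}

In this section, $M$ is an injective metric space in which \eqref{eq:star} holds, $1\le L<2$, and $T\colon M\to M$ is a uniformly $L$-Lipschitz map with a bounded orbit. All orbits are then bounded. We write $\hat x:=(T^nx)_{n\ge0}$ and $q:=\sqrt{2/L}>1$. For all $y,z\in M$ and $n\ge0$, the Lipschitz condition on $T^n$ gives
\begin{equation}\label{eq:orbit}
r(T^nz,\hat y)\le L\,r(z,\hat y)\quad\text{and hence}\quad[\hat z,\hat y]\le L\,r(z,\hat y).
\end{equation}

The next lemma produces an orbit of smaller asymptotic diameter. We assign radii to as many orbits as possible, starting with the smallest radius, and take a common center $z$. By maximality, the orbit of $z$ is itself among those to which a radius has been assigned.

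\begin{Lem}\label{Lem:step}
Let $x\in M$ and $s>0$ satisfy $D(\hat x,\hat x)\le2s$. Then, there is $z\in M$ such that
\[
D(\hat z,\hat z)\le2s/q,\qquad r(z,\hat x)\le qs,\qquad r(z,\hat z)\le qs.
\]
\end{Lem}

\begin{proof}
Set $s_j:=q^js$ and choose $N$ with $q^N\ge2$. By Zorn's lemma, we can choose successively pairwise disjoint sets $W_0,\dots,W_N\subset M$, with $x\in W_0$, so that $W_j$ is maximal among the subsets of $M\setminus(W_0\cup\dots\cup W_{j-1})$ satisfying
\begin{equation}\label{eq:levels}
D(\hat y,\hat y')\le s_i+s_j\quad\text{for all } i\le j,\ y\in W_i,\ y'\in W_j.
\end{equation}
The case $y=y'$ is included, and $W_j$ may be empty for $j\ge1$. We apply Proposition~\ref{Prop:helly} to the orbits of the points of $W_0\cup\dots\cup W_N$, with radius $s_i$ on $W_i$ and with $\eps=(q-1)s$. This gives $z\in M$ such that
\begin{equation}\label{eq:center}
r(z,\hat y)\le qs_i\quad\text{for all } i\le N\text{ and } y\in W_i.
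\end{equation}

We claim that for $0\le j\le N$,
\begin{equation}\label{eq:member}
D(\hat z,\hat z)\le2s_j\quad\text{implies}\quad z\in W_0\cup\dots\cup W_j.
\end{equation}
Indeed, let $i\le j$ and $y\in W_i$. By \eqref{eq:orbit} and \eqref{eq:center}, we have $[\hat z,\hat y]\le Lqs_i\le2s_i\le s_i+s_j$. Moreover, $[\hat y,\hat y]\le2s_i$ and $[\hat z,\hat z]\le2s_j$. Hence \eqref{eq:star} yields $D(\hat y,\hat z)\le s_i+s_j$. If $z$ did not belong to $W_0\cup\dots\cup W_j$, we could thus add it to $W_j$ without violating \eqref{eq:levels}. This proves \eqref{eq:member}.

For all $n,m\ge0$, we have
\[
d(T^nz,T^mz)\le r(T^nz,\hat x)+r(T^mz,\hat x)\le2Lqs\le4s\le2s_N.
\]
By \eqref{eq:member}, there is $j\le N$ with $z\in W_j$. We can therefore take $y=z$ in \eqref{eq:center}. Using \eqref{eq:star} with $a=b=\hat z$, and then \eqref{eq:orbit}, we obtain
\[
D(\hat z,\hat z)\le[\hat z,\hat z]\le L\,r(z,\hat z)\le Lqs_j=2s_j/q.
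\]
If $j\ge1$, the right-hand side equals $2s_{j-1}$, and \eqref{eq:member} contradicts the disjointness of the sets $W_i$. Hence $j=0$, and the three inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:positive}]
By Proposition~\ref{Prop:copy} and the observation preceding it, \eqref{eq:star} holds in the injective space $M^m$. We can assume that $L\ge1$. Choose $x_0\in M^m$ and $s>0$ with $D(\hat x_0,\hat x_0)\le2s$. Repeated use of Lemma~\ref{Lem:step} gives points $x_1,x_2,\dots$ such that for all $i\ge0$,
\[
D(\hat x_i,\hat x_i)\le2sq^{-i},\qquad r(x_{i+1},\hat x_i)\le sq^{1-i},\qquad r(x_{i+1},\hat x_{i+1})\le sq^{1-i}.
\]
For $i\ge1$, it follows that
\[
d(x_i,x_{i+1})\le r(x_i,\hat x_i)+r(x_{i+1},\hat x_i)\le2sq^{2-i}
\]
and, by \eqref{eq:orbit},
\[
d(x_i,Tx_i)\le r(x_i,\hat x_i)+r(Tx_i,\hat x_i)\le(1+L)sq^{2-i}.
\]
Since $M^m$ is complete, the sequence $(x_i)$ converges. By continuity, its limit is a fixed point of $T$.
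\end{proof}

\end{document}
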